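\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\title{Model Theory of Algebraically Closed Fields with Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\locus}{locus}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\gacfa}{\mbox{$G$-$\mathrm{ACFA}$}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
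\newtheorem{assumption}[theorem]{Assumption}

\begin{document}
\begin{abstract}
For an arbitrary group $G$, we consider the theory of algebraically closed fields of characteristic $0$ with a faithful action of $G$. We show that it is consistent and has a model companion if and only if every finitely generated subgroup of $G$ is a free product of cyclic groups of order $2$ or $\infty$. In particular, the model companion exists for the infinite dihedral group, and among torsion-free groups it exists exactly for the locally free ones. The proof of non-existence combines the theory of ends with an obstruction in the second homology of $G$.
\end{abstract}
\maketitle

\section{Introduction}
In this paper, we determine the groups $G$ for which the theory of actions of $G$ on algebraically closed fields has a model companion. It does for $G=\Zz$ (the theory ACFA, see \cite{CH}), for free groups of finite rank (see \cite{KP}), for $G=\Qq$ (see \cite{Med}), and for $G=C_2$ by the model completeness of real closed fields. Hrushovski proved that the theory of \emph{all} fields with an action of $\Zz\times\Zz$ has no model companion, see \cite{Kikyo}.

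Starting from the infinite dihedral group $D_\infty=C_2*C_2$, Beyarslan and Kowalski \cite[Section 5]{BK1} conjectured that the theory of $G$-fields has a model companion exactly when $G$ is locally virtually free. They hoped to obtain in this way a model-theoretic characterization of virtually free groups. However, the existence theorem of \cite{BK1} was refuted in \cite{BK2}. If $G$ is infinite, finitely generated, virtually free and not free, then existentially closed $G$-fields have too large absolute Galois groups to form an elementary class. Yanagawa \cite{Yan} has also excluded all groups containing a Baumslag--Solitar group.

We ask instead about actions on the models of $\mathrm{ACF}_0$, in the spirit of \cite{CP} and \cite{Hoff}. This is a different problem. There is no Galois group to exploit, and the known obstructions do not carry over, because an action on a field need not extend to its algebraic closure. This difficulty was pointed out by Chatzidakis (see the introduction to \cite{BK3}) and is serious even for $\Zz\times\Zz$. The closest earlier result is \cite[Theorem 1.2]{BK3}: for each completion of ACFA, adding a second commuting automorphism gives a theory without a model companion.

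We say that \emph{$\gacfa$ exists} if the theory of algebraically closed fields of characteristic $0$ with a faithful $G$-action is consistent and has a model companion, which we then call $\gacfa$. Borrowing a term from \cite{HJ}, we call a group \emph{real free} if it is a free product of finitely many copies of $\Zz$ and $C_2$. A group is \emph{locally real free} if all its finitely generated subgroups are real free.

\begin{theorem}\label{main}
For any group $G$, the theory $\gacfa$ exists if and only if $G$ is locally real free.
\end{theorem}

So for algebraically closed fields the line proposed in \cite{BK1} is nearly the right one, and $D_\infty$ lies on the positive side.

\begin{cor}\label{maincor}
\begin{enumerate}
\item Let $G$ be torsion-free. The theory of algebraically closed fields of characteristic $0$ with a $G$-action, faithful or not, has a model companion if and only if $G$ is locally free.
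\item Let $G$ be a finitely generated group of automorphisms of an algebraically closed field of characteristic $0$. Then $\gacfa$ exists if and only if $G$ is virtually free and does not contain $\Zz\times C_2$.
\item A finitely generated group is virtually free if and only if $H$-$\mathrm{ACFA}$ exists for some subgroup $H$ of finite index.
\end{enumerate}
\end{cor}

Let us explain the obstruction. To a $\Qq G$-module $V$ one can attach multiplicative difference equations. A solution in an algebraically closed field has roots of all orders, so each class in $H_2(G,V)$ imposes infinitely many conditions on the coefficients, one for each order. If these conditions are sufficient for solvability, then no model companion exists. We prove sufficiency in the form we need for a large class of modules, by building the algebraic closure from independent layers. We then show that any finitely generated one-ended subgroup of $G$ leads to a module in this class with non-zero second homology. No finiteness assumption on $G$ is used.

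Here is the plan. In Section \ref{secext}, we extend actions to algebraic closures. In Section \ref{secyes}, we give the axioms of $\gacfa$ for locally real free groups. In Section \ref{secno}, we show that no other group is possible. Section \ref{seclast} contains some questions.

\section{Extending actions to algebraic closures}\label{secext}
In this section, we develop our method of constructing algebraically closed $G$-fields.

\subsection{Conventions}
All fields have characteristic $0$, and $\mu$ denotes the group of roots of unity. A \emph{$G$-field} is a field with an action of $G$, in the language with a function symbol for each $g\in G$. We call a $G$-field \emph{complex} if it is algebraically closed and no involution of $G$ acts trivially. The centralizer of $\tau\in G$ is denoted by $C(\tau)$.

By the Artin--Schreier theorem, a non-trivial automorphism $\tau$ of finite order of an algebraically closed field $K$ is an involution, $K^\tau$ is real closed, and $\tau(i)=-i$. An extension of $\tau$ to an involution of a field $F\supseteq K$ is \emph{real on $F$} if $F^\tau$ is formally real. Equivalently, it extends to an involution of $F^{\alg}$. We use the Artin--Lang criterion in the following form (see \cite{BCR}).

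\begin{fact}\label{AL}
Let $W$ be an irreducible affine $K$-variety with a $\tau$-semilinear involution. Then $\tau$ is real on $K(W)$ if and only if the involution fixes a non-singular point of $W(K)$.
\end{fact}

A group $H$ is \emph{one-ended} if it is finitely generated, infinite and $H^1(H,\Qq H)=0$. This property is invariant under commensurability. For such $H$, the functor $H^1(H,-)$ commutes with direct sums, so $H^0(H,M)=H^1(H,M)=0$ for every free $\Qq H$-module $M$.

\begin{fact}\label{ends}
\begin{enumerate}
\item \textup{(Stallings, see \cite{DD})} An infinite finitely generated group is one-ended if and only if each of its actions on a tree, without inversions and with finite edge stabilizers, has a fixed vertex.
\item \textup{(Linnell \cite{Lin})} A finitely generated group whose finite subgroups have bounded order is the fundamental group of a finite graph of groups with finite edge groups and with finite or one-ended vertex groups.
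\end{enumerate}
\end{fact}

\begin{assumption}\label{assume}
There is a homomorphism $\chi:G\to\{\pm1\}$ with torsion-free kernel, and $C(\tau)=\langle\tau\rangle$ for every involution $\tau\in G$.
\end{assumption}

Locally real free groups satisfy this assumption ($\chi$ is obtained by compactness). Under it, we denote by $k$ the complex $G$-field $\Qq^{\alg}$ on which $G$ acts through $\chi$ by complex conjugation. Thus $g(\zeta)=\zeta^{\chi(g)}$ for $\zeta\in\mu\subset k$.

\begin{lemma}\label{small}
Under Assumption \ref{assume}, a subgroup of $G$ with no one-ended subgroups is locally real free.
\end{lemma}
\begin{proof}
By Fact \ref{ends}(2), each of its finitely generated subgroups is the fundamental group of a finite graph of groups of order at most $2$. An edge with a group of order $2$ can be collapsed unless it is a loop. Such a loop would give an element of infinite order centralizing an involution. So we may assume that all the edge groups are trivial.
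\end{proof}

\subsection{Layerings}
Let $F$ be a $G$-field and $\Omega=F^{\alg}$. We fix a set $T$ of representatives of the conjugacy classes of involutions of $G$. A \emph{real structure} on $F$ is a choice, for each $\tau\in T$, of an action $\beta_\tau$ of $C(\tau)$ on $\Omega$ extending its action on $F$.

The next notion is modeled on independent systems and higher uniqueness in stable theories (see \cite{CH} and \cite{Hr}).

\begin{definition}
Let $I$ be a $G$-set, $\rk:I\to\{1,2,\ldots\}$ an invariant function, and $(F_\lambda)_{\lambda\in I}$ a family of fields between $F$ and $\Omega$. Let $\Omega_n$ be the compositum of $F$ and all $F_\lambda$ with $\rk\lambda\leqslant n$, and let $\Omega_\infty=\bigcup_n\Omega_n$. The family is a \emph{layering} over $F$ if:
\begin{enumerate}
\item[(L1)] each automorphism of $\Omega$ extending $g\in G$ maps $F_\lambda$ onto $F_{g\lambda}$;
\item[(L2)] if $\rk\lambda=n$, then the intersection of $F_\lambda$ with the compositum of $F$ and all $F_\kappa$ with $\kappa\neq\lambda$, $\rk\kappa\leqslant n$, is contained in $\Omega_{n-1}$.
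\end{enumerate}
\end{definition}

By (L1), each $F_\lambda/F$ is Galois. So (L2) implies that $\Omega_n$ is the tensor product over $\Omega_{n-1}$ of the fields $M_\lambda:=\Omega_{n-1}F_\lambda$ with $\rk\lambda=n$.

\begin{prop}[Gluing Lemma]\label{glue}
Suppose that $F$ has a real structure and a layering. Assume that each stabilizer $G_\lambda$ is locally real free and satisfies $G_\lambda\cap C(\tau)\subseteq\langle\tau\rangle$ for all $\tau\in T$. Then the action on $F$ extends to an action $\alpha$ of $G$ on $\Omega_\infty$. Moreover, each $\beta_\tau$ has a $\gal(\Omega/F)$-conjugate which agrees with $\alpha$ on $\Omega_\infty$.
\end{prop}
\begin{proof}
Suppose that $\alpha$ is defined on $\Omega_{n-1}$ and agrees there with each $\beta_\tau$. For an involution $\iota\in G$, let $X_\iota$ consist of all $\tilde g\beta_\tau(\tau)\tilde g^{-1}$, where $\tau\in T$, $g\tau g^{-1}=\iota$, and $\tilde g$ is an automorphism of $\Omega$ extending $\alpha(g)$. Since $\beta_\tau$ is an action of all of $C(\tau)$, the set $X_\iota$ is a single orbit under conjugation by $\gal(\Omega/\Omega_{n-1})$. Any extension of $\alpha(h)$ conjugates $X_\iota$ to $X_{h\iota h^{-1}}$.

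Let $\rk\lambda=n$. We claim that the action of $G_\lambda$ on $\Omega_{n-1}$ extends to an action $\alpha_\lambda$ on $M_\lambda$ in which each involution $\iota$ acts by the restriction of a member of $X_\iota$. For a real free subgroup of $G_\lambda$, extend the free generators of infinite order arbitrarily, and extend each generating involution $\iota$ using $X_\iota$. This suffices, because every involution of the subgroup is conjugate in it to a generator. The extensions of a given $\alpha(g)$ to $M_\lambda$ form a compact space and our requirements are closed, so the claim follows.

We do this for one $\lambda$ in each $G$-orbit of rank $n$. For $\kappa\in G\lambda$, choose $g_\kappa$ with $g_\kappa\lambda=\kappa$ and an isomorphism $\varphi_\kappa:M_\lambda\to M_\kappa$ extending $\alpha(g_\kappa)$. Let $g\in G$ act by
$$\varphi_{g\kappa}\circ\alpha_\lambda(g_{g\kappa}^{-1}gg_\kappa)\circ\varphi_\kappa^{-1}:M_\kappa\to M_{g\kappa}.$$
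These maps extend $\alpha(g)$ and define an action $\alpha$ on the tensor product $\Omega_n$. An involution $\iota$ fixing $\kappa$ acts on $M_\kappa$ by the restriction of a member of $X_\iota$.

Now fix $\tau\in T$ and choose one $\kappa$ in each $C(\tau)$-orbit of rank $n$. If $\tau\kappa=\kappa$, take $\gamma_\kappa\in\gal(M_\kappa/\Omega_{n-1})$ conjugating $\beta_\tau(\tau)$ to $\alpha(\tau)$ on $M_\kappa$. Otherwise, take $\gamma_\kappa=1$. For $c\in C(\tau)$, set
$$\gamma_{c\kappa}:=\alpha(c)\gamma_\kappa\beta_\tau(c)^{-1}\in\gal(M_{c\kappa}/\Omega_{n-1}).$$
This is well defined, since $G_\kappa\cap C(\tau)\subseteq\langle\tau\rangle$. Together these maps give an element of $\gal(\Omega_n/\Omega_{n-1})$ conjugating $\beta_\tau$ to $\alpha$ on $\Omega_n$. We extend it to $\Omega$, conjugate $\beta_\tau$ by it, and continue.

The $n$-th conjugating element is trivial on $\Omega_{n-1}$. Hence their product converges on $\Omega_\infty$, and any extension of the limit to $\Omega$ gives the last assertion.
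\end{proof}

The last assertion provides $\Omega_\infty$ with a real structure, so the proposition can be applied repeatedly.

\subsection{Multiplicative extensions}
By a \emph{module} we mean a $\Qq G$-module. Let $K$ be a complex $G$-field and $V$ a module. An \emph{extension of $V$ by $K^\times$} is an exact sequence
$$1\to K^\times\to E\to V\to 0$$
of abelian groups with $G$-action. Since $K^\times$ is divisible, it splits if we forget the action. So $K\otimes_{\Zz[K^\times]}\Zz[E]$ is isomorphic to the group algebra $K[V]$, which is a domain. Its field of fractions $F=K(E)$ is a $G$-field.

For a finite-dimensional subspace $U\subseteq V$, let $E_U\subseteq E$ be its preimage, and let $K_U$ be the algebraic closure of $K(E_U)$ in $\Omega=F^{\alg}$. We will use that the field of Hahn series with an algebraically closed coefficient field and a divisible value group is algebraically closed \cite{Mac}.

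\begin{lemma}\label{subspaces}
The fields $FK_U$, for $U\neq0$ and with $\rk U=\dim U$, form a layering with $\Omega_\infty=\Omega$. Moreover,
$$\gal(\Omega_1/F)=\prod_{\dim U=1}\gal(K_U/K(E_U)).$$
\end{lemma}
\begin{proof}
Only (L2) and the last formula need an argument. Fix $U$ of dimension $n$. Choose a complement $W$ of $U$ in $V$, make it an ordered group, and choose a group section $w\mapsto t^w$ of $E$ over $W$. Then $FK_U$ is the field of fractions of $K_U[W]$. So we may regard $\Omega$ as a subfield of the Hahn field $K_U((t^W))$.

Let $D\subseteq K_U\cap\Omega_{n-1}$ be the compositum of $K(E_U)$ and all $K_{U''}$ with $U''\subsetneq U$. Take $U'\neq U$ of dimension at most $n$, and put $U''=U\cap U'\subsetneq U$. A group section of $E$ over a complement of $U''$ in $U'$ has image of the form $\{e(w)t^w\mid w\in W'\}$, where $W'$ is a subspace of $W$ and $e:W'\to E_U$ is a homomorphism. The series
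$$\sum_{w\in W'}a_w\,e(w)\,t^w\qquad(a_w\in K_{U''})$$
form a subfield isomorphic to $K_{U''}((t^{W'}))$. It is algebraically closed and contains $E_{U'}$, so it contains $K_{U'}$.

Therefore $F$ and all these $K_{U'}$ lie in $D((t^W))$. Comparing coefficients shows that this field is linearly disjoint from $K_U$ over $D$. This gives (L2). For $n=1$ we have $D=K(E_U)$, which gives the formula.
\end{proof}

We now refine the first layer. For a line $U\subseteq V$, let $Z_U$ be the set of homomorphisms $E_U\to K^\times/\mu$ extending the quotient map on $K^\times$. It is an affine space over $\Qq$, and $g\in G$ maps it affinely onto $Z_{gU}$. A $K$-place of $K_U$ which is finite and non-zero on $E_U$ determines a point of $Z_U$. For a finite $\Sigma\subset Z_U$, let $K_{U,\Sigma}\subseteq K_U$ be the largest extension of $K(E_U)$ which is unramified at all such places whose point is not in $\Sigma$.

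\begin{lemma}\label{branch}
The fields $FK_{U,\Sigma}$, for lines $U$ and finite non-empty $\Sigma\subset Z_U$, with $\rk(U,\Sigma)=|\Sigma|$, form a layering. They generate the field $\Omega_1$ of Lemma \ref{subspaces}.
\end{lemma}
\begin{proof}
Condition (L1) is clear. By the formula in Lemma \ref{subspaces}, we may work with a single line $U$. Choose $t\in E_U\setminus K^\times$. Evaluation at $t$ identifies $Z_U$ with $K^\times/\mu$. For $A\subseteq K^\times$, let $N_A$ be the largest extension of $K(t)$ unramified outside $A\cup\{0,\infty\}$. Then $N_\emptyset=K(E_U)$, and $K_{U,\Sigma}=N_A$ for the preimage $A$ of $\Sigma$. These fields generate $K_U$. For (L2), it is enough to show that for any $A$ and any family $(B_j)$,
$$N_A\cap\prod_jN_{B_j}=\prod_jN_{A\cap B_j},$$
where the products denote composita.

By finite character, we may assume that $B:=A\cup\bigcup_jB_j$ is finite. By the Riemann existence theorem \cite[XIII, 2.12]{SGA}, $\gal(N_B/K(t))$ is a free profinite group on elements $\gamma_p$, $p\in B\cup\{0\}$, where $\gamma_p$ generates an inertia group over $p$. The closed subgroup $\Delta$ generated by the $\gamma_p$ with $p\in A\cup\{0\}$ maps isomorphically onto $\gal(N_A/K(t))$. An element of $\Delta$ which is trivial on $N_{A\cap B_j}$ lies in the closed normal subgroup generated by the $\gamma_p$ with $p\in A\setminus B_j$, so it is trivial on $N_{B_j}$. Thus every automorphism of $N_A$ over the right-hand side extends to one which is trivial on $\prod_jN_{B_j}$. The equality follows.
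\end{proof}

\begin{definition}
A module is \emph{sparse} if no one-ended subgroup of $G$ preserves a non-zero finite-dimensional subspace of it.
\end{definition}

Free modules are sparse, and so are submodules and products of sparse modules.

\begin{theorem}\label{extend}
Suppose that Assumption \ref{assume} holds. Let $K$ be a complex $G$-field and $E$ an extension of $V$ by $K^\times$. Assume that:
\begin{enumerate}
\item no one-ended subgroup preserves a subspace of $V$ of finite dimension at least $2$;
\item no one-ended subgroup preserves a line $U\subseteq V$ and fixes a point of $Z_U$.
\end{enumerate}
Then the action of $G$ extends to $K(E)^{\alg}$. In particular, this holds whenever $V$ is sparse.
\end{theorem}
\begin{proof}
Let $\tau$ be an involution. The group sections of $E\to V$ form an affine space over $\Qq$, so one of them commutes with $\tau$. Take a basis of $V$ consisting of eigenvectors of $\tau$. We see that $K(E)$ is a directed union of rational function fields $K(x_1,\ldots,x_m)$ with $\tau(x_j)=x_j^{\pm1}$. By Fact \ref{AL} applied to the point $(1,\ldots,1)$, the involution $\tau$ is real on $K(E)$. Since $C(\tau)=\langle\tau\rangle$, we obtain a real structure.

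The stabilizer of a pair $(U,\Sigma)$ fixes the barycenter of $\Sigma$, so it is locally real free by (2) and Lemma \ref{small}. By Proposition \ref{glue} and Lemma \ref{branch}, the action extends to $\Omega_1$. By Lemma \ref{subspaces}, the fields $\Omega_1K_U$ with $\dim U\geqslant2$ form a layering over $\Omega_1$. Using (1), we apply Proposition \ref{glue} once more.
\end{proof}

Taking $E=K^\times\times\Qq G$, we get the following.

\begin{cor}\label{faithful}
Under Assumption \ref{assume}, every complex $G$-field extends to a faithful one.
\end{cor}

\section{Real free groups}\label{secyes}
In this section, we show that $\gacfa$ exists for locally real free $G$. The axioms add a reality condition to the pairs of varieties from \cite{BK1}. In the finitely generated case, the construction can be viewed as an interpolative fusion in the sense of \cite{KTW}.

\subsection{Finitely generated groups}
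Let $H=\langle\rho_1\rangle*\cdots*\langle\rho_m\rangle$, where each $\rho_j$ has order $2$ or $\infty$, and let $K$ be a complex $H$-field. We write ${}^\rho V$ for the conjugate of a variety $V$ by an automorphism $\rho$.

\begin{definition}
An \emph{$H$-system} over $K$ consists of irreducible affine varieties $V$ and $W_j\subseteq V\times{}^{\rho_j}V$, $j\leqslant m$, such that:
\begin{enumerate}
\item each $W_j$ projects dominantly onto both factors;
\item if $\rho_j$ is an involution, then the map $(x,y)\mapsto(\rho_j(y),\rho_j(x))$ preserves $W_j(K)$ and fixes a non-singular point of it.
\end{enumerate}
\end{definition}

\noindent\textbf{Axioms $\mathrm{Ax}_H$}\\
For every $H$-system $(V,W_1,\ldots,W_m)$, there is $x\in V(K)$ such that $(x,\rho_j(x))\in W_j(K)$ for all $j$.
\smallskip

This is a first-order scheme, since irreducibility, dominance and non-singularity are definable in families in algebraically closed fields (see \cite{DS}).

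\begin{prop}\label{fg}
A complex $H$-field $K$ is existentially closed in all its algebraically closed $H$-extensions if and only if it satisfies $\mathrm{Ax}_H$.
\end{prop}
\begin{proof}
$(\Rightarrow)$ Take an $H$-system. Let $\Omega$ be algebraically closed of transcendence degree $\aleph_0$ over $K$, and let $a\in V(\Omega)$ be generic over $K$. For each $j$, choose $b_j$ in $\Omega$ such that $(a,b_j)$ is generic in $W_j$.

If $\rho_j$ has infinite order, then it extends to an isomorphism $K(a)\to K(b_j)$ sending $a$ to $b_j$, and further to an automorphism of $\Omega$. If $\rho_j$ is an involution, then it extends to an involution of $K(a,b_j)$ exchanging $a$ and $b_j$, which is real by Fact \ref{AL}. It remains real after adjoining a transcendence basis of $\Omega$ which it fixes, so it extends to an involution of $\Omega$. Since $H$ is a free product, $\Omega$ becomes an $H$-field. It contains the solution $a$, so there is a solution in $K$.

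$(\Leftarrow)$ Let a tuple $a$ in an algebraically closed $H$-extension $L$ satisfy a quantifier-free formula over $K$. After adding variables, we may assume that the formula is a conjunction of polynomial equations over $K$ and equations $x_p=\rho_j(x_q)$. Set
$$V=\locus_K(a),\qquad W_j=\locus_K(a,\rho_j(a)).$$
Condition (1) holds, and so does the invariance in (2). If $\rho_j$ is an involution, then $(a,\rho_j(a))$ is a non-singular fixed point over $L$. By model completeness of real closed fields, $(K,\rho_j)\preccurlyeq(L,\rho_j)$, so there is such a point over $K$. Hence we have an $H$-system, and the point given by $\mathrm{Ax}_H$ satisfies our formula.
\end{proof}

\subsection{General case}
\begin{theorem}\label{exists}
If $G$ is locally real free, then $\gacfa$ exists. Its models are the complex $G$-fields satisfying $\mathrm{Ax}_H$ for all finitely generated $H\leqslant G$.
\end{theorem}
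\begin{proof}
The field $k$ is complex. By Corollary \ref{faithful}, our theory is consistent, and its existentially closed models are the existentially closed complex $G$-fields. The theory is inductive, so it is enough to axiomatize this class. A formula involves finitely many elements of $G$, so by Proposition \ref{fg} the models of our axioms are existentially closed.

For the converse, let $K$ be a complex $G$-field, $H\leqslant G$, and $L$ an algebraically closed $H$-extension of $K$. It suffices to embed $L$ over $K$, as an $H$-field, in an algebraically closed $G$-extension of $K$. As in \cite[Proposition 2.2]{BK4}, we form the induced $G$-ring $\bigotimes_{\xi\in G/H}L_\xi$ over $K$, where $L_{gH}$ is $L$ with the $K$-algebra structure twisted by $g$. It is a domain, since $K$ is algebraically closed. Its field of fractions $F$ contains $L$ as an $H$-subfield.

Let $\tau\in G$ be an involution. Then $F$ is a directed union of function fields of finite products of varieties with $\tau$-semilinear involutions, and the factors are of two kinds. A factor of the first kind is a model of a $\tau$-stable subfield of some $L_\xi$ with $\tau\xi=\xi$; here $\tau$ is real, since $L_\xi$ is algebraically closed. A factor of the second kind is $Y\times{}^\tau Y$, with the involution $(x,y)\mapsto(\tau(y),\tau(x))$. Each factor has a non-singular fixed point, so $\tau$ is real on $F$ by Fact \ref{AL}.

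We get a real structure on $F$. Proposition \ref{glue}, applied to the layering whose only member is $F^{\alg}$, extends the action to $F^{\alg}$.
\end{proof}

\section{Other groups}\label{secno}
Throughout this section we assume that $\gacfa$ exists, and we show that $G$ is locally real free. We call the models of $\gacfa$ \emph{generic}. They are closed under ultraproducts, and they are existentially closed in all their algebraically closed $G$-extensions. Every faithful complex $G$-field embeds in a generic one.

\subsection{Centralizers of involutions}
The first step adapts the argument of Kikyo and Shelah \cite{KS}.

\begin{prop}\label{central}
The group $G$ satisfies Assumption \ref{assume}.
\end{prop}
\begin{proof}
Let $K_0$ be generic and let $K$ be its ultrapower by a non-principal ultrafilter $\mathcal F$ on $\Nn$. Let $b\in K$ be the class of the sequence $(n)_{n\in\Nn}$. The action on $i$ gives $\chi:G\to\{\pm1\}$, and its kernel $G_0$ is torsion-free by the Artin--Schreier theorem. For $\tau\in T$, we have $C(\tau)=\langle\tau\rangle\times C_\tau$, where $C_\tau=C(\tau)\cap G_0$. The group $C_\tau$ acts faithfully on the ordered field $K^\tau$, so it is left-orderable. We have to show that it is trivial.

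Let $F=K(x_g\mid g\in G)$, where the $x_g$ are indeterminates and $h(x_g)=x_{hg}$. For $\tau\in T$, the field $F^\tau$ is the rational function field over $K^\tau$ in the variables
$$u_g=\frac{x_g+x_{\tau g}}{2},\qquad v_g=\frac{x_g-x_{\tau g}}{2i}\qquad(g\in G_0).$$
The group $C_\tau$ permutes them freely, so we can choose a $C_\tau$-invariant linear order $\prec$ on them. For variables $y_1\prec\cdots\prec y_m$ and a polynomial $f$ over $K^\tau$, declare $f(y_1,\ldots,y_m)$ positive if
$$\text{for $\mathcal F$-almost all }n_1,\ \ldots,\ \text{for $\mathcal F$-almost all }n_m,\quad f(n_1,\ldots,n_m)>0.$$
This defines a $C_\tau$-invariant field ordering of $F^\tau$. Each variable $y$ satisfies $0<y<b$, and $y\prec y'$ implies $y'>y+1$. The action of $C_\tau$ extends uniquely to the real closure. Adjoining $i$, we obtain a real structure on $F$.

By Kummer theory, the fields $F(x_g^{1/n}\mid n\geqslant1)$, $g\in G$, form a layering of rank $1$ with trivial stabilizers. Their compositum is $K(E)$ for an extension $E$ of $\Qq G$ by $K^\times$. The stabilizer of a non-zero finite-dimensional subspace of $\Qq G$ is finite. So it has order at most $2$ and meets each $C(\tau)$ inside $\langle\tau\rangle$. We apply Proposition \ref{glue} to the Kummer layering and then to the layering of Lemma \ref{subspaces}. We get an action of $G$ on $F^{\alg}$ such that the fixed field of each $\tau\in T$ induces the chosen ordering on $F^\tau$.

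Suppose that $1\neq c\in C_\tau$. We can choose $\prec$ with $u_1\prec u_c$. Then $F^{\alg}$ contains a $\tau$-fixed element $u$ with
$$0<u<b,\qquad c(u)>u+1.$$
These conditions are existential, since the positive elements are the non-zero squares of $\tau$-fixed elements. So they have a solution in $K$. Hence, for some $n\in\Nn$, there is $u\in K_0^\tau$ with $0<u<n$ and $c(u)>u+1$. As $c$ preserves the ordering, we get $n<c^n(u)<c^n(n)=n$, a contradiction.
\end{proof}

From now on we can use Theorem \ref{extend}. In particular, every complex $G$-field embeds in a generic one.

\subsection{The homological obstruction}
Our reference for the homology of groups is \cite{Br}. Tensor products without a subscript are over $\Qq$, with the diagonal action. We turn right modules into left ones by inversion, so that $\Tor^{\Qq G}_n(V,M)=H_n(G,V\otimes M)$.

\begin{definition}
A module $V$ is \emph{soluble} if the following holds. Let $K$ be a complex $G$-field, $E$ an extension of $V$ by $K^\times$, and $N\to V$ a homomorphism from a finitely presented module. Then there are an algebraically closed $G$-extension $L$ of $K$ and a $G$-homomorphism $E\times_VN\to L^\times/\mu$ extending the natural map on $K^\times$.
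\end{definition}

Sparse modules are soluble by Theorem \ref{extend}.

\begin{prop}\label{obstruction}
If $V$ is soluble, then $H_2(G,V\otimes\chi)=0$.
\end{prop}
\begin{proof}
Write $V=P/W$ with $P$ free, and suppose that
$$H_2(G,V\otimes\chi)\cong H_1(G,W\otimes\chi)\neq0.$$
Put $\hat g=\chi(g)g$, and let $I_G$ be the augmentation ideal. There is a non-zero element
$$z=\sum_{s\in S}(s-1)\otimes w_s\in I_G\otimes_{\Qq G}(W\otimes\chi)\quad\text{with}\quad\sum_{s\in S}(\hat s-1)w_s=0,$$
where $S\subseteq G$ is finite. After scaling, all $w_s$ lie in the lattice $\Zz G^d$ spanned by finitely many basis elements of $P$. Choose a linear functional $\varphi$ with $\varphi(z)=1$. Then $Y=W\oplus\Qq$ is a module under
$$g(w,q)=\big(gw,\ \chi(g)(q+\varphi((g-1)\otimes w))\big),$$
and in $Y$ we have
\begin{equation}\label{one}
\sum_{s\in S}(\hat s-1)(w_s,0)=(0,1).
\end{equation}

For $n\geqslant1$, identify $\Qq/\frac1{n!}\Zz$ with $\mu\subset k^\times$. The group $G$ acts on both through $\chi$. Pushing out $Y/\frac1{n!}\Zz$, we get an extension of the sparse module $W$ by $k^\times$. By Theorem \ref{extend}, there is a generic $K_n\supseteq k$ with $Y/\frac1{n!}\Zz\subset K_n^\times$. Let $f_n(w)\in K_n^\times$ be the class of $(w,0)$. Each $f_n$ is a group homomorphism. For fixed $g$ and $w$, we have $f_n(gw)=g(f_n(w))$ for all large $n$. So the $f_n$ define a $G$-homomorphism $f:W\to K^\times$, where $K$ is a non-principal ultraproduct of the $K_n$.

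Let $E$ be the pushout of $P$ along $f$; it is an extension of $V$ by $K^\times$. We apply solubility to $N=\Qq G^d/\sum_s\Qq Gw_s$. We get an algebraically closed $G$-extension $L$ of $K$ and a $G$-homomorphism $\Qq G^d\to L^\times/\mu$ sending each $w_s$ to the class of $f(w_s)$. Lift the images of the basis elements to $L^\times$ and raise them to a suitable power $m\geqslant1$. This gives a $G$-homomorphism $y:\Zz G^d\to L^\times$ with $y(w_s)=f(w_s)^m$ for all $s\in S$.

The existence of such a $y$ is an existential condition on the elements $f(w_s)$, so it holds in $K$. Hence, for some $n$, there is a $G$-homomorphism
$$y:\Zz G^d\to K_n^\times,\qquad y(w_s)=f_n(w_s)^m\quad(s\in S).$$

Let $r\geqslant1$. Since $\Zz G^d$ is free and $K_n$ is algebraically closed, $y=x^r$ for a $G$-homomorphism $x:\Zz G^d\to K_n^\times$. The elements $x(w_s)$ and $f_n(\frac mrw_s)$ have the same $r$-th power, so they differ by a root of unity. Apply $\hat s-1$ to both and multiply over $s\in S$. The roots of unity disappear, since $\hat s$ fixes them. The first product is $x(0)=1$. By \eqref{one}, the second is the class of $m/r$. Thus $m/r\in\frac1{n!}\Zz$ for every $r$, which is absurd.
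\end{proof}

\begin{cor}\label{vanish}
Let $H\leqslant G$, let $V$ be a sparse $\Qq H$-module, and let $M$ be any $\Qq H$-module. Then $H_2(H,V\otimes M)=0$. Moreover, $H_3(H,-)$ vanishes on $\Qq H$-modules, so $H_2(H,-)$ is left exact.
\end{cor}
\begin{proof}
Each finite-dimensional subspace of $V\otimes M$ lies in $U\otimes M$ for a least finite-dimensional $U\subseteq V$. Hence $V\otimes M$ is sparse. Induction from $H$ to $G$ also preserves sparseness. Indeed, if a one-ended group preserves a finite-dimensional subspace of an induced module, then a subgroup of finite index preserves its projection to each of the finitely many summands involved. The first assertion now follows from Proposition \ref{obstruction} and Shapiro's lemma. The second follows by dimension shifting, since submodules of free modules are sparse.
\end{proof}

\subsection{One-ended subgroups}
Let $H\leqslant G$ be one-ended, with a finite generating set $S$. For a left $\Qq H$-module $M$, define
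$$\delta:M\to M^S,\qquad\delta(m)=((s-1)m)_{s\in S}.$$
This map is injective when $M$ is free. We consider the following right modules, the first over $G$ and the other two over $H$:
$$A:=\Qq G^S/\delta(\Qq G),\qquad A_H:=\Qq H^S/\delta(\Qq H),\qquad D_H:=H^2(H,\Qq H).$$
From the defining resolutions we get $\Tor_1^{\Qq G}(A,\Qq)=\Qq$ and $\Tor_1^{\Qq H}(A_H,M)=M^H$.

We would like to kill the class in $\Tor_1(A,\Qq)$ inside a sparse module. As $H$ need not be finitely presented, we use compactness together with an auxiliary ring. Let $\Uu\supseteq\Qq G$ be the algebra of operators affiliated with the von Neumann algebra of $G$ (see \cite[Chapter 8]{Luck}). We need two of its properties:
\begin{itemize}
\item $\Uu$ is von Neumann regular, so finitely generated submodules of $\Uu^n$ are direct summands;
\item if $h\in G$ has infinite order and $0\neq p\in\Qq[t]$, then $p(h)$ is invertible in $\Uu$.
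\end{itemize}
Every infinite subgroup of $G$ has an element of infinite order. So the second property makes $\Uu$ sparse, both as a left and as a right module.

For a finite $X\subseteq G$, a \emph{partial cocycle} on $X$ is a map $c:X\to\Uu$ such that $c(gh)=c(g)+gc(h)$ whenever $g,h,gh\in X$. The next lemma is in the spirit of the link between coherence and model companions found in \cite{ES}. For similar actions on Hahn series, see \cite{BH} and \cite{BK3}.

\begin{lemma}\label{partial}
There is a finite $X\supseteq S$ such that every partial cocycle on $X$ agrees on $S$ with a cocycle $H\to\Uu$.
\end{lemma}
\begin{proof}
Suppose that for each finite $X\supseteq S$ there is a counterexample $c_X$. By Theorem \ref{extend}, there is a generic $K_0$ such that $K_0^\times$ contains the left module $\Uu$. The system
$$x\neq0,\qquad s(x)=c_X(s)\cdot x\quad(s\in S)$$
has no solution in $K_0$. Indeed, for a solution $x$, the map $h\mapsto h(x)/x$ would be a cocycle on $H$ with values in $\Uu$.

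Let $K$ be the ultrapower of $K_0$ by an ultrafilter containing all the sets $\{X\mid g\in X\}$. The $c_X$ define a cocycle $c$ on $G$ with values in the ultrapower of $\Uu$, which is a uniquely divisible subgroup of $K^\times$. So $G$ acts on the algebraically closed field $K((t^\Qq))$ by
$$g\Big(\sum_qa_qt^q\Big)=\sum_qg(a_q)\,c(g)^q\,t^q.$$
The element $t$ solves the system with the coefficients $c(s)$. Hence this system has a solution in $K$, contradicting \L o\'s's theorem.
\end{proof}

\begin{prop}\label{embed}
The module $A$ embeds in a sparse module $B$ such that $H_2(G,B/A)\neq0$.
\end{prop}
\begin{proof}
Take $X$ from Lemma \ref{partial}. The partial cocycles on $X$ form the kernel of a right $\Uu$-linear map $d:\Uu^X\to\Uu^n$, given by a matrix over $\Qq G$. By regularity, the image and the kernel of $d$ are direct summands. So the projection $Z\subseteq\Uu^S$ of the kernel is finitely generated, and it is a direct summand too. Therefore $B:=\Uu^S/Z$ embeds in $\Uu^S$, and it is sparse.

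We have $\delta(\Qq G)\subseteq Z$, which gives a map $A\to B$. An element of $Z\cap\Qq G^S$ comes from a cocycle on $H$, which necessarily takes values in $\Qq G$. Since $H^1(H,\Qq G)=0$, this element lies in $\delta(\Qq G)$. So $A\to B$ is injective.

Let $A_X$ be defined as $A$, with $X$ in place of $S$. The projection $A_X\to A$ induces an isomorphism on $\Tor_1(-,\Qq)=\Qq$. The map $\Uu^X\to B$ vanishes on $\ker d$, and the image of $d$ is a direct summand, so this map factors through $d:\Uu^X\to\Uu^n$. Therefore $A_X\to B$ factors through the free module $\Qq G^n$. It follows that $\Tor_1(A,\Qq)\to\Tor_1(B,\Qq)$ is zero. Thus $\Tor_2(B/A,\Qq)$ maps onto $\Qq$.
\end{proof}

By Corollary \ref{vanish}, the module $B/A$ is not sparse. To use this, we need a version of an argument of Strebel \cite{Str}.

\begin{lemma}\label{rays}
Let $Y$ be an infinite transitive $H$-set, and let $M=\bigoplus_{v\in Y}M_v$ be a $\Qq H$-module with $hM_v=M_{hv}$. Then $\delta:M\to M^S$ has a linear retraction which commutes with every $H$-automorphism of $M$ preserving each $M_v$.
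\end{lemma}
\begin{proof}
Consider the graph on $Y$ with an edge from $v$ to $sv$ for each pair $(s,v)$. It is infinite, connected and locally finite. Fix a base point. For each $v$, take the largest ball around the base point (possibly empty) such that $v$ lies in an infinite component of its complement. Choose a simple ray $v=v_0,v_1,\ldots$ in that component. For any ball, all but finitely many vertices lie in infinite components of its complement. So each edge lies on finitely many of the chosen rays.

The coordinates of $M^S$ are indexed by the edges, and the coordinate of $\delta(m)$ at $(s,v)$ is $sm_v-m_{sv}$. Let $h_j\in H$ be read along the first $j$ edges of the ray from $v$, so that $v_j=h_jv$. Then
$$h_j^{-1}m_{v_j}-h_{j+1}^{-1}m_{v_{j+1}}\in M_v$$
is obtained from the coordinate of $\delta(m)$ at the next edge by applying a sign and an element of $H$, both independent of $m$. For any $w\in M^S$, apply the same operations to the coordinates of $w$ and sum over $j$. Call the result $\pi(w)_v$. It vanishes for almost all $v$, and by telescoping $\pi(\delta(m))=m$. The commutation property is clear.
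\end{proof}

\begin{prop}\label{planar}
The module $D_H$ has a non-zero finite-dimensional submodule. Moreover, every one-ended subgroup of $H$ has finite index.
\end{prop}
\begin{proof}
Let $L\leqslant G$ be one-ended, $U$ a finite-dimensional right $L$-module, and $g\in G$. Put $M=U^*\otimes\Qq[HgL]$, where $H$ acts on the second factor from the left and $L$ acts diagonally from the right. This module is free over $\Qq H$ and over $\Qq L$, so its cohomology for either group vanishes in degrees $0$ and $1$. The two Hochschild--Serre spectral sequences of $H\times L$ and the long exact sequence of $\delta$ give
\begin{equation}\label{sym}
H^2(H,M)^L\cong H^2(H\times L,M)\cong H^2(L,M)^H\cong H^1(L,M^S/\delta(M)).
\end{equation}
If $HgL/L$ is infinite, then $\delta$ splits over $L$ by Lemma \ref{rays}. In that case $H^2(L,M)^H$, which is the kernel of the map induced by $\delta$ on $H^2(L,-)$, is zero. Exchanging the roles of $H$ and $L$, we see that $H^2(H,M)^L=0$ if $H\backslash HgL$ is infinite. So the groups in \eqref{sym} vanish unless $H$ and $gLg^{-1}$ are commensurable.

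Since $B/A$ is not sparse, some one-ended $L$ preserves a non-zero finite-dimensional $U\subseteq B/A$. Since $B$ is sparse, $\Hom_L(U,B)=0$, and so
$$H^1(L,U^*\otimes A)=\Ext^1_L(U,A)\neq0.$$
This group is the direct sum of the groups \eqref{sym} over the double cosets $HgL$. So for some $g$, the groups $H$ and $gLg^{-1}$ are commensurable and
$$\Hom_L\big(U,H^2(H,\Qq[HgL])\big)\neq0.$$
The set $HgL$ is a finite union of cosets $Hg_j$ with $g_j\in gL$. So the target is $\bigoplus_jD_Hg_j$, and a subgroup of finite index in $L$ preserves each summand. Projecting to a suitable summand, we find a non-zero finite-dimensional subspace of $D_H$ preserved by a subgroup of finite index in $H$. It generates a finite-dimensional submodule $U'$.

Finally, for any one-ended $L'\leqslant H$ we have $\Hom_{L'}(U',D_H)\neq0$. By the first paragraph, applied to $L'$, $U'$ and $g=1$, the index of $L'$ in $H$ is finite.
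\end{proof}

Proposition \ref{planar} holds for \emph{every} one-ended subgroup of $G$. We now show that those of homological dimension $2$ have an orientation character, as surface groups do. Farrell \cite{Far} proved a similar statement for groups of type FP.

\begin{lemma}\label{orient}
Suppose that $H_2(H,M)\neq0$ for some $\Qq H$-module $M$. Then there is exactly one character $\omega:H\to\Qq^\times$ with $H_2(H,\omega)\neq0$, and $H_2(H,\omega)$ is one-dimensional.
\end{lemma}
\begin{proof}
Let $\Qq^H$ be the module of all functions $H\to\Qq$, under left translation. Put $\Theta=H_2(H,\Qq^H)$, on which $H$ acts through right translations. Let $N$ be a finite-dimensional module. Then $N$ is isomorphic, by $n\mapsto(h\mapsto h^{-1}n)$, to the module of functions $f:H\to N$ satisfying $sf(hs)=f(h)$ for all $s\in S$, under left translation. Since $H_2(H,-)$ is left exact, we get
$$H_2(H,N)\cong(N\otimes\Theta)^H.$$
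So it is enough to show that $\dim\Theta=1$.

Let $M_0$ be the sum of the finite-dimensional submodules of $M$. The quotient $M/M_0$ has no non-zero finite-dimensional submodule. Indeed, finite-dimensional $\Qq H$-modules are finitely presented. So if $M'\subseteq M$ is finitely generated with finite-dimensional image in $M/M_0$, then $M'\cap M_0$ is finitely generated, and $M'$ is finite-dimensional. By Proposition \ref{planar}, $M/M_0$ is sparse. Corollary \ref{vanish} gives $H_2(H,M_0)\neq0$. Hence $H_2(H,N)\neq0$ for some finite-dimensional $N$, and $\Theta\neq0$.

Let $J$ be the kernel of the map of left modules $\Qq H^S\to\Qq H$ sending the $s$-th basis element to $s-1$. Since $H^1(H,\Qq H)=0$, there is an exact sequence
$$0\to A_H\to\Hom_{\Qq H}(J,\Qq H)\to D_H\to0.$$
The middle term embeds in a product of copies of $\Qq H$, so it is sparse. Let $U'\subseteq D_H$ be a non-zero finite-dimensional submodule. Its preimage in the middle term is sparse as well. By Corollary \ref{vanish}, the connecting map
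$$H_2(H,U'\otimes\Qq^H)\to\Tor_1^{\Qq H}(A_H,\Qq^H)=(\Qq^H)^H=\Qq$$
is injective. The module $U'\otimes\Qq^H$ is isomorphic to a sum of $\dim U'$ copies of $\Qq^H$. Thus $\dim U'\cdot\dim\Theta\leqslant1$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{main}]
One implication is Theorem \ref{exists}. Suppose that $\gacfa$ exists and that $G$ is not locally real free. By Proposition \ref{central} and Lemma \ref{small}, $G$ has a one-ended subgroup. By Proposition \ref{embed}, $H_2(G,M)\neq0$ for some module $M$. The same then holds for a finitely generated subgroup of $G$. By Fact \ref{ends}(2) and the Mayer--Vietoris sequence, there is a one-ended $H\leqslant G$ with $H_2(H,M)\neq0$.

Let $C$ be the group of all $g\in G$ such that $gHg^{-1}$ is commensurable with $H$. Let $\mathcal G$ be the directed set of finitely generated subgroups of $C$ containing $H$. Suppose that $\Gamma\in\mathcal G$ acts on a tree without inversions and with finite edge stabilizers. Each subgroup of finite index in $H$ fixes a unique vertex, and this vertex is the same for all of them. So it is fixed by $\Gamma$. By Fact \ref{ends}(1), $\Gamma$ is one-ended, and by Proposition \ref{planar}, all its one-ended subgroups have finite index.

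In particular, every one-ended subgroup of $C$ is commensurable with $H$. This gives:
\begin{equation}\label{mal}
\text{if $g\notin C$, then $C\cap gCg^{-1}$ has no one-ended subgroups.}
\end{equation}

By Shapiro's lemma, Lemma \ref{orient} applies to each $\Gamma\in\mathcal G$ and gives a character $\omega_\Gamma$. If $\Gamma\leqslant\Gamma'$, then the index is finite, so by the transfer the map
$$H_2(\Gamma,\omega_{\Gamma'})\to H_2(\Gamma',\omega_{\Gamma'})$$
is onto. Hence $\omega_{\Gamma'}$ extends $\omega_\Gamma$, and the map is an isomorphism. We obtain a character $\omega$ of $C$ with $H_2(C,\omega)\neq0$. Put
$$V:=\Ind_C^G(\omega\chi).$$
Then $H_2(G,V\otimes\chi)=H_2(C,\omega)\neq0$. We show that $V$ is soluble, which contradicts Proposition \ref{obstruction}.

Let $K$ be a complex $G$-field and $E$ an extension of $V$ by $K^\times$. We have $V=\bigoplus_{g\in G/C}gU$ for a line $U$ with stabilizer $C$. Suppose that a one-ended group preserves a non-zero finite-dimensional subspace of $V$. A subgroup of finite index fixes each coset in the support of this subspace. By \eqref{mal}, the support is a single coset, so the subspace is one of the lines $gU$.

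\emph{Case 1: no one-ended subgroup of $C$ fixes a point of $Z_U$.} Then Theorem \ref{extend} applies, and $E$ embeds in the multiplicative group of the algebraically closed $G$-field $K(E)^{\alg}$. This is more than we need.

\emph{Case 2: a one-ended subgroup of $C$ fixes a point of $Z_U$.} This point has a finite orbit under each $\Gamma\in\mathcal G$, and $\Gamma$ fixes the barycenter of the orbit. So $E_U/\mu$ is a split extension of $\Gamma$-modules. Consequently, the pullback of $E/\mu$ to $\Ind_\Gamma^GU$ is a split extension of $G$-modules. The module $V$ is the direct limit of the modules $\Ind_\Gamma^GU$, so every homomorphism from a finitely presented module to $V$ factors through one of them. The condition in the definition of solubility therefore holds with $L=K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
For (1), Corollary \ref{faithful} shows that the faithful and the unrestricted theories have the same existentially closed models, so Theorem \ref{main} applies. For (2), real free groups are virtually free and do not contain $\Zz\times C_2$. Conversely, if $G$ does not contain $\Zz\times C_2$, then it satisfies Assumption \ref{assume} by the Artin--Schreier theorem. If it is also virtually free, then it has no one-ended subgroups, and it is real free by Lemma \ref{small}. Item (3) follows directly from Theorem \ref{main}.
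\end{proof}

\section{Going further}\label{seclast}
In this section, we point out what our methods leave open.

\subsection{Positive characteristic}
If $G$ is not locally real free, then leaving the characteristic unspecified does not help: a model companion would give $\gacfa$ after adding the axioms of characteristic $0$. We have not treated a fixed characteristic $p>0$, since Lemma \ref{branch} depends on the Riemann existence theorem. We also do not fix a completion of ACFA. In these two respects, \cite[Theorem 1.2]{BK3} says more about $\Zz\times\Zz$ than Theorem \ref{main} does.

\begin{question}
Let $G$ be torsion-free and $p$ a prime. If the theory of algebraically closed $G$-fields of characteristic $p$ has a model companion, must $G$ be locally free?
\end{question}

\subsection{Model-theoretic properties}
If $G$ is locally real free and has an involution, then the models of $\gacfa$ define real closed fields. So these theories have the strict order property, and they are neither simple nor NSOP$_1$.

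\begin{question}
Is $\gacfa$ an NTP$_2$ theory whenever it exists? The first case to consider is $G=D_\infty$, that is, an algebraically closed field with two generic real closed subfields of index $2$.
\end{question}

\end{document}
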